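\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}
\newcommand\cN{\mathcal N}
\newcommand\cV{\mathcal V}
\newcommand\bn{\mathbf n}
\newcommand\bw{\mathbf w}
\newcommand\bbe{\boldsymbol\beta}
\newcommand\Sn{S^{[\bn]}}
\newcommand\vir{\mathrm{vir}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Ob{\operatorname{Ob}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Rhom{R\mathcal Hom_\pi}
\newcommand\CO{\mathsf{CO}}
\newcommand\To{\longrightarrow}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[equation]{Lemma}
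\newtheorem{prop}[equation]{Proposition}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}

\title[Virtual cycles and the smoothable component]{Virtual cycles of nested Hilbert schemes and the smoothable component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gholampour and Thomas computed the pushforward, to a product of Hilbert schemes, of the virtual cycle of a nested Hilbert scheme of points on a surface $S$. We compute the cycle itself, in the integral Chow group of the nested Hilbert scheme. It is the Euler class of a tautological bundle built from $K_S$ on a resolution of the smoothable component. The virtual structure sheaf has the same description. This holds for every smooth projective surface and any number of steps.

We extend the formula for the cycle to nested Hilbert schemes of points and curves, for two steps on any surface and for any number of steps when $p_g>0$.

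The main tool is a Bertini trick which allows cosection localisation to smooth canonical curves even when $S$ has none.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a scheme with a perfect obstruction theory \cite{BF}. If $M$ is smooth then its obstruction sheaf $\Ob$ is a vector bundle, and
\begin{equation}\label{smooth}
[M]^{\vir}=c_{\mathrm{top}}(\Ob)\cap[M],\qquad
\cO_M^{\vir}=\lambda_{-1}(\Ob^*):=\sum\nolimits_j(-1)^j\big[\Lambda^j\Ob^*\big].
\end{equation}
If $M$ is singular, one can pick a generically smooth component, extend $\Ob$ to a bundle on a resolution of it, and write down \eqref{smooth} there. This ignores the other components and the nilpotents of $M$, so in general it gives the wrong answer. We show that it gives the right answer for nested Hilbert schemes of points on surfaces.

\medskip\noindent\textbf{Nested Hilbert schemes.}
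Let $S$ be a smooth connected complex projective surface. For $\bn=(n_1\ge\dots\ge n_k)$, the nested Hilbert scheme
$$
\Sn=\{Z_1\supseteq\dots\supseteq Z_k\}\ \subset\ X:=S^{[n_1]}\times\dots\times S^{[n_k]}
$$
has a virtual cycle of dimension $n_1+n_k$, constructed by Gholampour, Sheshmani and Yau \cite{GSY}. It arises in Vafa-Witten theory \cite{TT}. The main theorem of Gholampour and Thomas \cite[Theorem 2]{GT1} says that its image in $A_*(X)$ is the product of Carlsson-Okounkov classes
\begin{equation}\label{GT}
\prod_{l=1}^{k-1}c_{n_l+n_{l+1}}\big(\Rhom(\cI_l,\cI_{l+1})[1]\big).
\end{equation}
We determine the cycle before it is pushed forward.

Set $d_l=n_l-n_{l+1}$ and $d=n_1-n_k$. Where $Z_1$ is reduced, we can form the differences $W_l=Z_l\setminus Z_{l+1}\in S^{[d_l]}$. Let
$$
\wt S\ \subset\ \Sn\times S^{[d_1]}\times\dots\times S^{[d_{k-1}]}
$$
be the closure of the graph of $(W_1,\dots,W_{k-1})$. It is a variety of dimension $2n_1$, birational to the smoothable component of $\Sn$. It carries the rank $d$ tautological bundle
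$$
\cK:=K_S^{[d_1]}\oplus\dots\oplus K_S^{[d_{k-1}]}.
$$

\begin{mainthm}\label{points}
Let $S$ be any smooth projective surface. Let $\wh S$ be any resolution of singularities of $\wt S$, and $\nu\colon\wh S\to\Sn$ the projection. Then
\begin{align*}
\big[\Sn\big]^{\vir}&=\nu_*\big(c_d(\cK^*)\cap[\wh S]\big)&&\text{in }A_{n_1+n_k}\big(\Sn\big),\\
\cO^{\vir}_{\Sn}&=\nu_*\,\lambda_{-1}(\cK)&&\text{in }K_0\big(\Sn\big),
\end{align*}
with integer coefficients.
\end{mainthm}

So every virtual integral or Euler characteristic on $\Sn$ is an ordinary one on a smooth variety of dimension $2n_1$, whether or not the integrand extends to $X$. In particular both virtual classes come from the smoothable component, although $\Sn$ can be reducible \cite{RT}. When there are enough canonical curves, the virtual cycle is, up to sign, the class of a reduced subscheme.

\begin{mainthm}\label{canonical}
Suppose $C_1,\dots,C_{k-1}\in|K_S|$ are smooth and their sum is a reduced normal crossing divisor. Then
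$$
P_C:=\big\{I_{l+1}(-C_l)\subseteq I_l\subseteq I_{l+1}\ \text{for all }l\big\}\ \subset\ \Sn
$$
is a local complete intersection of pure dimension $n_1+n_k$ with rational singularities, smooth if $k=2$, and
$\big[\Sn\big]^{\vir}=(-1)^d\,[P_C]$.
\end{mainthm}

\noindent\textbf{Points and curves.}
Now let $n_1,\dots,n_k\ge0$ be arbitrary and fix classes $\beta_1,\dots,\beta_{k-1}\in H^2(S,\Z)$. Let $S_{\bbe}=\prod_lS_{\beta_l}$ be the product of the Hilbert schemes of divisors in these classes, with universal divisors $\cD_l$ and their equations $s_{\cD_l}$. It has a virtual cycle of dimension $\sum_l\beta_l(\beta_l-K_S)/2$ \cite{DKO}. The scheme
$$
\Sn_{\bbe}=\big\{I_l(-D_l)\subseteq I_{l+1}\ \text{for all }l\big\}\ \subset\ X\times S_{\bbe}
$$
also has a virtual cycle \cite{GSY}, whose image in $A_*(X\times S_{\bbe})$ was found in \cite{GT2}.

Call a sequence $(Z_1,\dots,Z_k)$ \emph{simple} if each $Z_l$ is reduced and, for each $p\in S$, the set $\{l\colon p\in Z_l\}$ is empty or an interval $[i,j]$. Its \emph{type} $\bw=(w_{ij})$ records the number of points with each interval. The simple sequences of type $\bw$ form an irreducible subset $X_\bw\subset X$ of dimension $2\sum w_{ij}$. On it we have
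$$
W_l^-=Z_l\setminus Z_{l+1}\in S^{[a_l]},\qquad W_l^+=Z_{l+1}\setminus Z_l\in S^{[b_l]},
$$
where $a_l=\sum_iw_{il}$ and $b_l=\sum_jw_{l+1,j}$. Let $\wt X_\bw$ be the closure of the graph of these maps. We will see that the locus
$$
\big\{W_l^+\subset D_l\ \text{for all }l\big\}\ \subset\ \wt X_\bw\times S_{\bbe}
$$
projects into $\Sn_{\bbe}$. Call this projection $\nu_\bw$, and write $e(E,\sigma)$ for the top Chern class of a bundle $E$ localised to the zeros of a section $\sigma$.

\begin{mainthm}\label{curves}
Suppose that $k=2$, or that $p_g(S)>0$, or that $\beta_l(\beta_l-K_S)=0$ for all $l$. Then, in the integral Chow group of $\Sn_{\bbe}$, the cycle $\big[\Sn_{\bbe}\big]^{\vir}$ equals
$$
\sum_\bw\nu_{\bw*}\left(\prod_{l=1}^{k-1}(-1)^{a_l}c_{a_l}\big(K_S(-\cD_l)^{[a_l]}\big)\,
e\big(\cO(\cD_l)^{[b_l]},s_{\cD_l}\big)\cap\big[\wt X_\bw\big]\times[S_{\bbe}]^{\vir}\right).
$$
\end{mainthm}

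We do not know if this formula holds in the remaining case, where $k\ge3$, $p_g=0$ and the divisors move. There the virtual cycle is a refined product \eqref{product} of two-step cycles, each given by Theorem \ref{curves}. We treat the virtual structure sheaf only for points.

\medskip\noindent\textbf{Bertini trick.}
Holomorphic 2-forms give cosections of the obstruction sheaf, and Theorem \ref{canonical} comes from cosection localisation \cite{KL1}. But $K_S$ may have only singular sections, or none. We therefore use 2-forms $t_l$ defined only on the subschemes $Z_l$. These form a vector bundle $B\to X$, and pulling back to $B$ loses no information.

In Section \ref{bertini} we show that we still lose nothing if we discard the part of $B$ where the $t_l$ fail to look like the equations of a normal crossing divisor. Each failure imposes more conditions than there are parameters for the place where it happens, so the relevant Euler class vanishes. On the rest of $B$ the cosection vanishes in the expected dimension, and we can compute.

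\medskip\noindent\textbf{Earlier work.}
Dominguez and Gholampour \cite{DG} reproved and extended the pushforward formulae of \cite{GT1,GT2}. The shape of Theorem \ref{curves}, with points removed along $K_S-D_l$ and added along $D_l$, is that of the vertex operator by which Carlsson and Okounkov \cite{CO} express the factors of \eqref{GT} in cohomology.

For $\bn=(n,0)$ the scheme $\Sn$ is smooth and Theorem \ref{points} is \eqref{smooth}; see \cite{GSY}. Theorem \ref{canonical} is modelled on results of Oprea-Pandharipande \cite{OP} and Stark \cite{St} for Quot schemes of vector bundles on a surface with a smooth canonical curve. On $\C^2$, Minddal \cite{Mi} showed that pushing $\cO^{\vir}$ forward along the map forgetting the largest subscheme produces the equivariant Euler characteristic of $\lambda_{-1}(K^{[d_1]})$ as a factor. For projective surfaces, Theorem \ref{points} exhibits these bundles before any pushforward.

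\medskip\noindent\textbf{Notation.}
Schemes are quasi-projective over $\C$, and varieties are integral. Chow groups have integer coefficients, and $K_0$ is the Grothendieck group of coherent sheaves. We write $I_l$ for the ideal of $Z_l$, $\cI_l$ for the universal ideal, and $\pi$ for any projection with fibre $S$. For a line bundle $L$, the bundle $L^{[n]}$ has fibre $H^0(L|_Z)$ over $Z\in S^{[n]}$. Obvious pullbacks are omitted. We often use Brian\c con's theorem \cite{Br} that the subschemes of length $m\ge1$ supported at a given point of $S$ form a family of dimension $m-1$.

\section{Zero loci with a cosection}\label{cosec}

Let $\sigma$ be a section of a rank $r$ vector bundle $E$ on $Y$. The localised top Chern class $e(E,\sigma)\in A^r(Z(\sigma)\to Y)$ commutes with proper pushforward, flat pullback and refined Gysin maps \cite[Chapters 6, 14, 17]{Fu}. Given an exact sequence of bundles $0\to E'\to E\to E''\to0$, let $\sigma''$ be the image of $\sigma$ in $E''$, and $\sigma'$ the induced section of $E'$ on $Z(\sigma'')$. Functoriality of Gysin maps \cite[Theorem 6.5]{Fu} gives
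\begin{equation}\label{mult}
e(E,\sigma)=e(E',\sigma')\circ e(E'',\sigma'').
\end{equation}
The counterpart of $e(E,\sigma)\cap[Y]$ in K-theory is the Koszul homology
$$
\kappa(E,\sigma):=\sum\nolimits_j(-1)^j\big[H_j(\Lambda^\bullet E^*,\sigma)\big]\ \in\ K_0(Z(\sigma)).
$$

Now let $Y$ be a variety, and $\tau\colon E\to\cO_Y$ a cosection with $\tau(\sigma)=0$. Set
$$
N:=Z(\sigma),\qquad P:=Z(\sigma)\cap Z(\tau),\qquad v:=\dim Y-r.
$$
The next result is a case of Kiem-Li localisation \cite{KL1}; compare also \cite{KT}. We recall the proof to show that it introduces no denominators.

\begin{prop}\label{KL}
Suppose $\dim P\le v$, and let $P_\alpha$ be the $v$-dimensional components of $P$. Suppose that $Y$, $N$ and $P$ are smooth at the generic point of each $P_\alpha$, and that $P$ has codimension $m_\alpha$ in $N$ there. Then
$$
e(E,\sigma)\cap[Y]=\sum\nolimits_\alpha(-1)^{m_\alpha}[P_\alpha]\quad\text{in }A_v(N).
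$$
\end{prop}

\begin{proof}
The left hand side is $0_E^![C]$, where $C\subset E|_N$ is the normal cone of $N\subset Y$. The relation $\tau(\sigma)=0$ implies that $\tau$ vanishes on $C$. Let $C'$ be a reduced irreducible component of $C$, with image $N'\subset N$. We lift $0_E^![C']$ to $A_v(P)$.

If $N'\subset P$, compute it on $N'$. Otherwise let $\mu\colon\wh N\to N'$ be the blow up in $P\cap N'$, with exceptional divisor $D$. Then $\tau$ gives a surjection $\mu^*E\to\cO(-D)$, whose kernel $G$ contains the proper transform $\wh C$ of $C'$. By \eqref{mult},
$$
0_E^![C']=\mu_*\big(-D\cdot0_G^![\wh C]\big),
$$
and the right hand side is defined in $A_v(P)$.

Adding these with multiplicities lifts $0_E^![C]$ to $A_v(P)=\bigoplus_\alpha\Z[P_\alpha]$. The construction commutes with restriction to open sets. So to find the coefficient of $P_\alpha$ we may assume that $Y$, $N$ and $P=P_\alpha$ are smooth. Then $C$ is a subbundle of $E|_N$, the quotient $\Ob$ has rank $m=m_\alpha$, and $\tau$ is a transverse section of $\Ob^*$. If $m=0$ the coefficient is $1$. If $m>0$ then $G/\wh C$ restricts to $\Omega(1)$ on the fibres $\PP^{m-1}$ of $D\to P$, so the coefficient is $-\int_{\PP^{m-1}}c_{m-1}(\Omega(1))=(-1)^m$.
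\end{proof}

In K-theory we use the 2-periodic Koszul complex of Polishchuk and Vaintrob \cite{PV}. Its relation to cosections and to isotropic sections is developed in \cite{KL2,OS,OT}.

\begin{prop}\label{MF}
Suppose $Y$ is smooth and $P$ is a connected local complete intersection of dimension $v$. Then there are a line bundle $\cH$ on $P$ and a sign $\epsilon$ such that $\kappa(E,\sigma)=\epsilon[\cH]$ in $K_0(N)$. On the open subset of $P$ where both $N$ and $P$ are smooth,
$$
\cH\cong\det\cN_{P/N}\quad\text{and}\quad\epsilon=(-1)^{\rk\cN_{P/N}},
$$
where $\cN$ denotes the normal bundle.
\end{prop}

\begin{proof}
The odd operator $\delta=\sigma\lrcorner+\tau\wedge$ on $\Lambda^\bullet E^*$ has square zero. Let $\cH=\cH^{\mathrm{ev}}\oplus\cH^{\mathrm{odd}}$ be its cohomology. The components of $\sigma$ and $\tau$ are anticommutators of $\delta$ with wedge products and contractions, so $\cH$ is an $\cO_P$-module.

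Unroll $\delta$ into a 2-periodic double complex, with finitely many terms in each total degree. This gives a spectral sequence from $H_\bullet(\Lambda^\bullet E^*,\sigma)$ to $\cH$ with first differential $\tau\wedge$. Hence
$$
\kappa(E,\sigma)=[\cH^{\mathrm{ev}}]-[\cH^{\mathrm{odd}}].
$$
Where $N$ and $P$ are smooth, the first page is $(\Lambda^\bullet\Ob^*,\tau\wedge)$ and $\tau$ is transverse. So there $\cH$ is $\det\Ob^*|_P=\det\cN_{P/N}$, with the parity of $\rk\cN_{P/N}$.

It remains to show that $\cH$ is a line bundle on all of $P$; it then has a single parity, since $P$ is connected. Work over a completed local ring of $Y$, and let $\mathfrak a$ be the ideal of $P$. The components of $(\sigma,\tau)$ generate $\mathfrak a$, so its derivative embeds $\cN_{P/Y}$ as a rank $r$ subbundle of $(E\oplus E^*)|_P$. This subbundle is isotropic, because $\tau(\sigma)=0$ and $\bigoplus_i\mathfrak a^i/\mathfrak a^{i+1}=\operatorname{Sym}^\bullet(\mathfrak a/\mathfrak a^2)$.

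The spin representation is free of rank one over the exterior algebra of any maximal isotropic subspace. So, by Nakayama's lemma, Clifford multiplication makes $\Lambda^\bullet E^*|_P$ a free $\Lambda^\bullet\cN_{P/Y}$-module of rank one. Now $\delta$ raises the $\mathfrak a$-adic filtration by one, and the associated graded complex is the Koszul complex
$$
\Lambda^\bullet\cN_{P/Y}\otimes\operatorname{Sym}^\bullet\cN^*_{P/Y},
$$
whose differential is multiplication by the identity element of $\cN_{P/Y}\otimes\cN_{P/Y}^*$. Its cohomology is $\Lambda^r\cN_{P/Y}$, lying in filtration degree $0$. By successive approximation, every such class lifts to a $\delta$-cycle, and every $\delta$-cycle in $\mathfrak a\cdot\Lambda^\bullet E^*$ is a boundary. Thus $\cH$ is free of rank one over $\cO_P$.
\end{proof}

\section{The Carlsson-Okounkov bundle}\label{CObundle}

It was shown in \cite{GT2} that the Carlsson-Okounkov class
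$$
\CO(L):=R\pi_*L-\Rhom(\cI_1,\cI_2\otimes L)
$$
becomes a vector bundle over an affine base. We need a version of this in which both sections and cosections are visible.

\begin{lem}\label{monad}
Let $Y$ be an affine scheme mapping to $S^{[n_1]}\times S^{[n_2]}$. Let $L$ be a line bundle on $S\times Y$, and set $M=K_S\otimes L^{-1}$. There are a vector bundle $E$ on $Y$, of rank $n_1+n_2$ and class $\CO(L)$, and maps
$$
L^{[n_2]}\to E,\ \ s\mapsto\sigma_s,\qquad M^{[n_1]}\to E^*,\ \ t\mapsto\tau_t,
$$
with $\tau_t(\sigma_s)=0$. After any base change, $\sigma_s=0$ if and only if $\cI_1\cdot s=0$ in $L|_{Z_2}$, and $\tau_t=0$ if and only if $\cI_2\cdot t=0$ in $M|_{Z_1}$.
\end{lem}

\begin{proof}
Represent $\Rhom(\cO_{Z_1},L|_{Z_2})$ by a complex of bundles $G^0\xrightarrow{\partial}G^1\xrightarrow{\partial}G^2$. Composition with $\cO\to\cO_{Z_1}$ maps it to $L^{[n_2]}$. Since $Y$ is affine, this morphism is represented by a map $\alpha\colon G^0\to L^{[n_2]}$. By Serre duality, the dual complex is a shift of $\Rhom(\cO_{Z_2},M|_{Z_1})$. In the same way we get $\alpha'\colon(G^2)^*\to M^{[n_1]}$. Consider the complex
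$$
G^0\xrightarrow{\ (\partial,\,\alpha,\,0)\ }G^1\oplus L^{[n_2]}\oplus\big(M^{[n_1]}\big)^*\xrightarrow{\ (\partial,\,0,\,\alpha'^*)\ }G^2.
$$
The first map is injective on each fibre, because a homomorphism out of $\cO_{Z_1}$ is determined by its value on $1$. Dually the second is surjective. So the middle cohomology $E$ is a vector bundle whose formation commutes with base change. Writing $\cI_i=\cO-\cO_{Z_i}$ shows that its class is $\CO(L)$.

Let $\sigma_s$ be the class of $(0,s,0)$, and $\tau_t$ the functional $(0,0,t)$. They pair to zero. Now $\sigma_s=0$ exactly when $s=\alpha(\phi)=\phi(1)$ for some $\phi$ in $\ker\partial=\Hom(\cO_{Z_1},L|_{Z_2})$. This says that $\cI_1\cdot s=0$. The dual complex gives the statement for $\tau_t$.
\end{proof}

By \cite{Jo}, each $S^{[n_l]}$ and $S_{\beta_l}$ is the base of an affine bundle with affine total space. Pullback along an affine bundle is an isomorphism on Chow groups \cite[Corollary 2.5.7]{Kr} and on $K_0$ \cite[\S7, Proposition 4.1]{Qu}. Following \cite{GT2}, we pull everything back to these bundles and suppress them from the notation. Dimensions are counted downstairs. A perfect obstruction theory pulls back to one on an affine total space by adding the relative cotangent bundle, and its virtual classes pull back with it.

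Apply Lemma \ref{monad} to $(Z_l,Z_{l+1})$ and $\cO(\cD_l)$ for each $l$, and let $E$ be the direct sum of the resulting bundles. The $s_{\cD_l}$ define a section $\sigma_{\cD}$ of $E$ on $X\times S_{\bbe}$ with zero scheme $\Sn_{\bbe}$.

\begin{prop}\label{vir}
We have $\big[\Sn_{\bbe}\big]^{\vir}=e(E,\sigma_\cD)\cap[X]\times[S_{\bbe}]^{\vir}$. When $\bbe=0$ we also have $\cO^{\vir}_{\Sn}=\kappa(E,\sigma_\cD)$.
\end{prop}

\begin{proof}
The virtual cycle and the virtual structure sheaf depend only on the scheme and the K-theory class of the virtual tangent bundle; see \cite[Theorem 4.6]{Si} and \cite[Corollary 4.5]{Th}. For $\Sn_{\bbe}$ this class is \cite{GSY}
$$
R\pi_*\cO-\sum_{l=1}^k\Rhom(\cI_l,\cI_l)+\sum_{l=1}^{k-1}\Rhom\big(\cI_l,\cI_{l+1}(\cD_l)\big)\ =\ T_Y^{\vir}-E,
$$
where $Y=X\times S_{\bbe}$. If $\bbe=0$ then $Y=X$ is smooth and unobstructed, and we are done.

In general it is enough to write $Y$ as the zero scheme of a section $f$ of a bundle $F$ on a smooth variety $A$, such that $T_Y^{\vir}=T_A-F$ and $(E,\sigma_\cD)$ extends to $A$. For then $\Sn_{\bbe}=Z(f,\sigma_\cD)$, and we apply \eqref{mult}.

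Embed the affine scheme $Y$ in some $\C^m$, with ideal $J$. Vector bundles on $Y$ are projective, so its obstruction theory can be written $F_0^*\to\Omega_{\C^m}|_Y$ with $F_0^*$ surjecting onto $J/J^2$. The bundles $F_0$ and $E$ are images of idempotent matrices. Hence they are pulled back from a smooth affine variety $G$ of pairs of idempotents. The conormal sheaf of $Y\subset\C^m\times G$ is $J/J^2\oplus\Omega_G|_Y$, which is a quotient of the dual of $F:=F_0\oplus T_G$. Lift the quotient map to a section $f$ of $F$ on $\C^m\times G$, and extend $\sigma_\cD$. By Nakayama's lemma $f$ cuts out $Y$ in some open neighbourhood $A$.
\end{proof}

Pushing forward recovers \eqref{GT}. Also, let $\Delta\colon X\to\prod_l\big(S^{[n_l]}\times S^{[n_{l+1}]}\big)$ be the diagonal embedding. Since $\Delta^!$ commutes with localised Chern classes,
\begin{equation}\label{product}
\big[\Sn_{\bbe}\big]^{\vir}=\Delta^!\Big(\big[S^{[n_1,n_2]}_{\beta_1}\big]^{\vir}\times\dots\times\big[S^{[n_{k-1},n_k]}_{\beta_{k-1}}\big]^{\vir}\Big).
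\end{equation}

\section{A Bertini trick}\label{bertini}

Fix finitely many line bundles $H_j$ on $S$, and for each of them an index $l(j)\in\{1,\dots,k\}$. Let $B\to X$ be the total space of
$$
\cV:=\bigoplus\nolimits_jH_j^{[n_{l(j)}]}.
$$
A point of $B$ consists of the subschemes $Z_l$ together with sections $u_j$ of $H_j|_{Z_{l(j)}}$. Let $\Xi_j\subseteq Z_{l(j)}$ be the zero scheme of $u_j$. Define $B^\circ\subset B$ by the conditions
\begin{enumerate}
\item[(i)] each $\Xi_j$ is curvilinear, i.e.\ has tangent spaces of dimension $\le1$,
\item[(ii)] $\Xi_i\cap\Xi_j$ is reduced for $i\ne j$,
\item[(iii)] no three of the $\Xi_j$ have a common point.
\end{enumerate}
Each failure is witnessed by a closed condition on a point of $S$ or of $\PP(T_S)$. These are proper, so $B^\circ$ is open.

\begin{lem}\label{extend}
Fix a point of $B^\circ$, and an affine open set $S^\circ\subset S$ containing $\bigcup_lZ_l$. The $u_j$ extend to $S^\circ$ in such a way that, at each point of $\bigcup_lZ_l$, those which vanish have linearly independent differentials.
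\end{lem}

\begin{proof}
We can treat each point $p$ separately. If $p\notin\Xi_j$, choose an extension which does not vanish at $p$. This leaves at most two indices, by (iii). If $p\in\Xi_j$, the differentials of the extensions of $u_j$ form an affine subspace of $T_p^*S$. Its linear span is the annihilator of $T_p\Xi_j$. These spans are nonzero by (i), and any two of them generate $T_p^*S$ by (ii). Since the wedge product is bilinear, general extensions have independent differentials.
\end{proof}

Now choose any global sections $g_j\in H^0(S,H_j)$; they may be zero. They define a section $g\colon X\to B$, whose image need not lie in $B^\circ$.

\begin{prop}\label{trick}
Let $N\subset B$ be a closed subscheme. The Gysin map
$$
g^!\colon A_*(N)\To A_*\big(g^{-1}(N)\big)
$$
kills every class whose restriction to $N\cap B^\circ$ is zero. For $g=0$ the same holds in $K_0$.
\end{prop}

\begin{proof}
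Let $Y\subset N\setminus B^\circ$ be a closed subvariety. At a general point of $Y$ we define subschemes $F_j\subseteq\Xi_j$ by the first of the following rules that applies. Those $F_j$ not mentioned are empty.
\begin{itemize}
\item Suppose (i) fails for some $j$, at exactly $m\ge1$ points. Let $F_j$ be the union of the first order neighbourhoods of these points. It has length $3m$ and depends on at most $2m$ parameters.
\item Suppose (ii) fails for some $i,j$, at exactly $m\ge1$ points. At each of them the curvilinear scheme $\Xi_i\cap\Xi_j$ has a unique subscheme of length $2$. Let $F_i=F_j$ be their union. The total length is $4m$, and there are at most $3m$ parameters.
\item Suppose $\Xi_h,\Xi_i,\Xi_j$ have exactly $m\ge1$ common points. Let $F_h=F_i=F_j$ be the set of these points. The total length is $3m$, and there are at most $2m$ parameters.
\end{itemize}
Once the indices are fixed the construction is canonical, so it is defined over the function field of $Y$. We get a rational map from $Y$ to $\prod_jS^{[\ell_j]}$, where $\ell_j$ is the length of $F_j$. Let $R$ be a projective resolution of the closure of its image. Then $R$ carries the bundle $\cF=\bigoplus_jH_j^{[\ell_j]}$, and
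\begin{equation}\label{big}
\rk\cF>\dim R.
\end{equation}

Let $\mu\colon\wh Y\to Y$ be a projective birational morphism from a variety on which the rational map to $R$ is a morphism. The inclusions $F_j\subseteq\Xi_j$ are closed conditions, so they hold over all of $\wh Y$. Restriction therefore gives a surjection $\cV\to\cF$ on $\wh Y$ which kills the tautological section $u=(u_j)$.

The image of $g$ is the zero scheme of the regular section $u-g$ of $\cV$ on $B$, so
$$
g^![Y]=\mu_*\big(e(\cV,u-g)\cap[\wh Y]\big).
$$
The image of $u-g$ in $\cF$ is $-g$. By \eqref{mult}, $e(\cV,u-g)$ therefore has $e(\cF,-g)$ as a factor, and this is pulled back from $R$. If $R_0\subset R$ is the zero scheme of $g$ in $\cF$, the factor lies in
$$
A^{\rk\cF}(R_0\to R)\cong A_{\dim R-\rk\cF}(R_0)=0,
$$
by \cite[Propositions 17.3.1, 17.4.2]{Fu} and \eqref{big}. Thus $g^![Y]=0$. The localisation sequence now gives the result for Chow groups.

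In K-theory, the classes $\mu_*[\cO_{\wh Y}]$ generate $K_0(N\setminus B^\circ)$, by induction on dimension. And $0^!\mu_*[\cO_{\wh Y}]=\mu_*\kappa(\cV,u)$. Since $u$ lies in $\cV':=\ker(\cV\to\cF)$, filtering the Koszul complex gives
$$
\kappa(\cV,u)=\lambda_{-1}(\cF^*)\cdot\kappa(\cV',u).
$$
On the smooth variety $R$, the K-theoretic Euler class $\lambda_{-1}(\cF^*)$ lies in step $\rk\cF$ of the filtration by codimension of support. So it is zero by \eqref{big}.
\end{proof}

\section{Local models}\label{models}

In this Section we work on $\C^2$ with coordinates $x,y$, and all ideals have finite colength. The first Lemma reduces questions about nested ideals to questions about commuting matrices; compare \cite{BE}.

\begin{lem}\label{sur}
Let $Q$ be a flat family of $\C[x,y]$-modules of length $\ell$ over a scheme $R$. The scheme of triples
$$
\big(r\in R,\ \ I\in(\C^2)^{[n]},\ \ \phi\colon I\twoheadrightarrow Q_r\big)
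$$
is smooth over $R$ of relative dimension $2n+\ell$. If $Q_r=\cO_W$ with $W$ reduced, then on a dense subset of the fibre over $r$ the scheme $V(I)$ is reduced and disjoint from $W$.
\end{lem}

\begin{proof}
Resolve the universal ideal by bundles, $0\to V_1\to V_0\to\cI\to0$. Our scheme is an open subset of the zero scheme of a section of $\Hom(V_1,Q)$ on the total space of $\Hom(V_0,Q)$ over $R\times(\C^2)^{[n]}$. The ranks of these bundles differ by $\ell$. The derivative of the section relative to $R$ has the same cokernel as
$$
T_I(\C^2)^{[n]}=\Hom(I,\cO/I)\To\Ext^1(I,I)\xrightarrow{\ \phi\ }\Ext^1(I,Q_r).
$$
Since $I$ has projective dimension at most one, $\Ext^1(I,-)=\Ext^1(I,\cO)\otimes-$. So the second arrow is onto. Also $\Ext^1(I,\cO)\to\Ext^1(I,\cO/I)$ is an isomorphism, because $I$ kills $\Ext^1(I,\cO)=\Ext^2(\cO/I,\cO)$. So the first arrow is onto too. This proves smoothness.

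Requiring $V(I)$ to have length $m\ge1$ at a given point $p\in W$ imposes $m+1$ conditions on $I$. It raises $\dim\Hom(I,\C_p)$ by the dimension of the socle of $\cO/I$ at $p$, which is at most $m$. So the triples for which $V(I)$ meets $W$ have dimension less than $2n+\ell$. The others form a $(\C^*)^\ell$-bundle over an open subset of $(\C^2)^{[n]}$.
\end{proof}

We will need the following schemes of sequences $(I,J,I')$ or $(I,I')$ of ideals of fixed colengths:
\begin{enumerate}
\item[(a)] $I\subseteq J\subseteq I'$ with $xJ\subseteq I$ and $yI'\subseteq J$,
\item[(b)] $I\subseteq J\supseteq I'$ with $xJ\subseteq I$ and $yJ\subseteq I'$,
\item[(c)] $I\supseteq J\subseteq I'$ with $xI\subseteq J$ and $yI'\subseteq J$,
\item[(d)] $I,I'$ with $xI\subseteq I'$ and $yI'\subseteq I$.
\end{enumerate}
Let $n,n',n_J$ be the colengths of $I,I',J$. Call a module \emph{curvilinear} if it is isomorphic to the structure sheaf of a curvilinear scheme. Equivalently, a general linear combination of $x$ and $y$ acts on it by a regular matrix, i.e.\ one with a cyclic vector. This is an open condition.

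\begin{lem}\label{four}
Each of the schemes \textup{(a)--(d)} has dimension at most $n+n'$. Its sequences which are not simple form a subset of dimension less than $n+n'$.

The scheme \textup{(a)} is a local complete intersection of pure dimension $n+n'$ with rational singularities. It is smooth if $n_J\in\{n,n'\}$. The module $I'/I$ is curvilinear outside a closed subset of \textup{(a)} of codimension at least $2$.
\end{lem}

\begin{proof}
\textbf{Model (a).} Let $\ell,\ell'$ be the lengths of $J/I$ and $I'/J$. In a basis of $I'/I$ adapted to $J/I$,
$$
x=\begin{pmatrix}0&\alpha\\0&\xi\end{pmatrix},\qquad y=\begin{pmatrix}\eta&\alpha'\\0&0\end{pmatrix}.
$$
These commute exactly when
$$
\eta\alpha+\alpha'\xi=0.
$$
Let $\cC$ be the scheme of solutions. It is cut out by $\ell\ell'$ equations, so each of its components has dimension at least $\ell^2+\ell\ell'+\ell'^2$.

Stratify $\cC$ by the coranks $h,h'$ of $\eta,\xi$. Fixing them imposes $h^2+h'^2$ conditions on $(\eta,\xi)$, and the map $(\alpha,\alpha')\mapsto\eta\alpha+\alpha'\xi$ then has cokernel of dimension $hh'$. So each stratum is irreducible, of dimension
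\begin{equation}\label{strata}
\ell^2+\ell\ell'+\ell'^2-(h^2-hh'+h'^2).
\end{equation}
Hence $\cC$ is an irreducible complete intersection. It is smooth on the dense stratum $h=h'=0$, so it is reduced. It is the variety of all complexes
$$
\C^{\ell'}\xrightarrow{\ (\alpha,\,\xi)\ }\C^{\ell}\oplus\C^{\ell'}\xrightarrow{\ (\eta,\,\alpha')\ }\C^{\ell},
$$
and Kempf \cite{Ke} proved that irreducible varieties of complexes are normal with rational singularities. If $\ell\ell'=0$ then $\cC$ is an affine space. At its general point, $I'/I$ is the structure sheaf of a reduced scheme.

On the stratum $h=h'=0$ the module is curvilinear unless $\eta$ or $\xi$ fails to be regular, which happens in codimension $3$. By \eqref{strata} the strata of codimension one have $(h,h')=(1,0),(0,1),(1,1)$. Each contains a curvilinear module. In the first two cases take a reduced scheme. In the third take distinct points on the axes together with a length $2$ subscheme at the origin. So the modules which are not curvilinear have codimension at least $2$ in $\cC$.

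The bundle of adapted bases over (a) is a principal bundle for a group of dimension $\ell^2+\ell\ell'+\ell'^2=\dim\cC$. By Lemma \ref{sur} it is smooth over $\cC$, of relative dimension $2n'+\ell+\ell'=n+n'$. All the claims for (a) follow, using the second part of that Lemma for simplicity.

\smallskip\noindent\textbf{Model (b).} Let $Q=J/I$ and $Q'=J/I'$ have lengths $\ell,\ell'$. Their common quotient $J/(I+I')$ is killed by $x$ and $y$. Stratify (b) by its dimension $h$. A point of the stratum is a diagram of modules $Q\twoheadrightarrow\C^h\twoheadleftarrow Q'$ together with a surjection from an ideal $J$ onto the fibre product, which has length $\ell+\ell'-h$.

Fix the underlying diagram of vector spaces. The actions of $y$ on $Q$ and of $x$ on $Q'$ form an affine space of dimension $\ell(\ell-h)+\ell'(\ell'-h)$. The automorphism group of the diagram has dimension greater than this by $h^2$, and it acts freely on the surjections. By Lemma \ref{sur} the stratum, if nonempty, has dimension
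$$
2n_J+(\ell+\ell'-h)-h^2=n+n'-h-h^2.
$$
For $h=0$ the general module $Q\oplus Q'$ is the structure sheaf of a reduced scheme, so the general sequence is simple.

\smallskip\noindent\textbf{Model (c).} Dually, let $Q=I/J$ and $Q'=I'/J$ have lengths $\ell,\ell'$, with common submodule $(I\cap I')/J=\C^h$. Now $I+I'$ surjects onto $(Q\oplus Q')/\C^h$, and has colength $n_J-(\ell+\ell'-h)$. The same count gives the dimension
$$
2n_J-(\ell+\ell'-h)-h^2=n+n'+h-h^2.
$$
This is less than $n+n'$ unless $h\le1$. For $h\le1$ the general module $(Q\oplus Q')/\C^h$ is the structure sheaf of a reduced scheme. So the general $V(J)$ is reduced, and then the sequence is simple.

\smallskip\noindent\textbf{Model (d).} Setting $J=I+I'$ and swapping $x$ with $y$ identifies the points of (d) with those of the strata $h=0$ of (b), for the various values of $n_J$.
\end{proof}

\section{The virtual cycle}\label{cycle}

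Fix line bundles $L_1,\dots,L_{k-1}$ on $S$ and set $M_l=K_S\otimes L_l^{-1}$. We apply Section \ref{bertini} to
$$
\cV=\bigoplus_{l=1}^{k-1}\Big(L_l^{[n_{l+1}]}\oplus M_l^{[n_l]}\Big),
$$
writing $(s_l,t_l)$ for the tautological section on its total space $B$. By Lemma \ref{monad} the $s_l$ define a section $\sigma$ of $E$ on $B$, and the $t_l$ define a cosection $\tau$, with $\tau(\sigma)=0$. In the notation of Section \ref{cosec},
$$
N=\{I_l\cdot s_l=0\ \ \forall l\},\qquad P=N\cap\{I_{l+1}\cdot t_l=0\ \ \forall l\},\qquad v=\rk\cV+n_1+n_k.
$$

On $\wt X_\bw$ we have $W_l^+\subseteq Z_{l+1}$ and $W_l^-\subseteq Z_l$, since these are closed conditions. So there is a surjection
\begin{equation}\label{Fw}
\cV\To\cF_\bw:=\bigoplus_{l=1}^{k-1}\Big(L_l^{[b_l]}\oplus M_l^{[a_l]}\Big).
\end{equation}
Let $\wt P_\bw$ be the total space of its kernel, and $P_\bw\subset B$ the image of $\wt P_\bw$. Over $X_\bw$ the kernel is exactly the fibre of $P$. Thus $P_\bw$ is the closure of the part of $P$ lying over $X_\bw$, and $\wt P_\bw\to P_\bw$ is proper and birational. Its dimension is
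$$
\rk\cV+2\sum w_{ij}-\sum_{i>1}w_{ij}-\sum_{j<k}w_{ij}=v.
$$

\begin{lem}\label{generic}
The general point of $P_\bw$ lies in $B^\circ$. There $N$ and $P$ are smooth, and $P$ has codimension $\sum_la_l$ in $N$.
\end{lem}

\begin{proof}
At the general point, $s_l$ vanishes exactly on $W_l^+$ and $t_l$ exactly on $W_l^-$. These are reduced, and no point of $S$ lies in three of them. So we are in $B^\circ$.

Take a point of $S$ with interval $[i,j]$. On nearby points of $B$ it gives points $p_l\in Z_l$ for $i\le l\le j$. The positions $p_l$ and the values $s_{l-1}(p_l)$, $t_l(p_l)$, for all such points, are local analytic coordinates on $B$. Since $s_{l-1}(p_l)\ne0$ for $i<l\le j$, the equations of $N$ are $p_i=\dots=p_j$, together with $s_{i-1}(p_i)=0$ if $i>1$. The only further equation of $P$ is $t_j(p_j)=0$, if $j<k$.
\end{proof}

\begin{prop}\label{dim}
The complement of $\bigcup_\bw P_\bw$ in $P\cap B^\circ$ has dimension less than $v$. If $k=2$, so does its complement in $P$.
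\end{prop}

\begin{proof}
Fix a point of $P\cap B^\circ$, lying over $z\in X$. Let $\gamma_0$ be an extension of $(s_l,t_l)$ to $S^\circ$ as in Lemma \ref{extend}. Choose a finite dimensional vector space $\Gamma\ni\gamma_0$ of tuples of sections over $S^\circ$ which surjects onto $\cV_z$. Restriction of sections maps a neighbourhood of $(z,\gamma_0)$ in $X\times\Gamma$ smoothly to $B$. So we may study the inverse image of $P$ instead.

Analytically, $X$ is near $z$ a product of Hilbert schemes of small balls around the points of $\bigcup_lZ_l$. Fix one ball and trivialise the line bundles on it. For $\gamma$ near $\gamma_0$, all but at most two of the $s_l,t_l$ are units. The others form part of a coordinate system $x,y$ depending on $\gamma$.

The equations of $P$ are $s_lI_l\subseteq I_{l+1}$ and $t_lI_{l+1}\subseteq I_l$. If $s_l$ and $t_l$ are both units they say $I_l=I_{l+1}$. After deleting repeated ideals we are left with one of the models of Section \ref{models}, according to which sections are not units:
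$$
\begin{array}{c|c|c|c}
t_i,t_j\ \text{ or }\ s_i,s_j&t_i,s_j\ (i<j)&s_i,t_j\ (i<j)&s_i,t_i\\ \hline
\text{(a), possibly reversed}&\text{(b)}&\text{(c)}&\text{(d)}
\end{array}
$$
If there are fewer than two such sections we get (a) with $n_J\in\{n,n'\}$. Therefore
\begin{equation}\label{local}
\text{the inverse image of $P$ is locally a product of $\Gamma$ and models (a)--(d).}
\end{equation}
The numbers $n+n'$ of the factors add up to $n_1+n_k$. So Lemma \ref{four} gives the first claim.

Now let $k=2$. We must show $\dim(P\setminus B^\circ)<v$. A line bundle is trivial near any finite subset of $S$, so locally over $X$ the spaces $B$, $B^\circ$ and $P$ do not depend on $L_1$ and $M_1$. We may therefore replace both by a line bundle $H$ so ample that $\Gamma=H^0(H)^{\oplus2}$ surjects onto every fibre of $\cV$, and $h^0(H)>n_1+n_2$. Again we work in $X\times\Gamma$, where $v$ becomes $\dim\Gamma+n_1+n_2$.

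The locus where $s=0$ or $t=0$ has dimension $2(n_1+n_2)+h^0(H)$, which is smaller than this. Over any other $(s,t)\in\Gamma$, the fibre of $P$ consists of pairs $Z_1,Z_2$ which agree away from the curve $\{st=0\}$. Suppose they have length $m$ away from it. By Brian\c con's theorem such pairs have dimension at most
$$
2m+(n_1-m)+(n_2-m)=n_1+n_2.
$$
Finally, for general $(s,t)$ the whole fibre lies over $B^\circ$, by Bertini's theorem.
\end{proof}

Proposition \ref{KL} now gives
\begin{equation}\label{key}
e(E,\sigma)\cap[B]=\sum\nolimits_\bw(-1)^{\sum_la_l}\,[P_\bw]
\end{equation}
in $A_v(N\cap B^\circ)$ for any $k$, and in $A_v(N)$ when $k=2$.

\begin{proof}[Proof of Theorem \ref{curves}]
If $p_g>0$ then $[S_\beta]^{\vir}$ is supported on the finite set of subdivisors of a fixed canonical divisor. This is proved in \cite{CK} by cosection localisation, which on a scheme needs no denominators. So, unless $k=2$, our hypotheses imply that $[S_{\bbe}]^{\vir}$ is a combination of points. By Proposition \ref{vir} it is enough to compute $e(E,\sigma_\cD)\cap[X\times T]$ for a subvariety $T\subset S_{\bbe}$, where $T$ is a point unless $k=2$.

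First let $T$ be the point $(D_1,\dots,D_{k-1})$, and take $L_l=\cO(D_l)$. Let $g\colon X\to B$ be the section with $s_l=s_{D_l}$ and $t_l=0$. Then $g^{-1}(N)$ is the fibre of $\Sn_{\bbe}$ over $T$. By Proposition \ref{trick}, the two sides of \eqref{key} have the same image under $g^!$.

The left hand side gives $e(E,\sigma_\cD)\cap[X]$. On the right, $g^![P_\bw]$ is the pushforward of $g^![\wt P_\bw]$. Since $\wt P_\bw$ is the kernel of \eqref{Fw},
$$
g^![\wt P_\bw]=e(\cF_\bw,g)\cap[\wt X_\bw]=\prod_lc_{a_l}\big(M_l^{[a_l]}\big)\,e\big(L_l^{[b_l]},s_{D_l}\big)\cap[\wt X_\bw].
$$
This class lives on $g^{-1}(\wt P_\bw)=\{W_l^+\subset D_l\ \forall l\}$. That locus maps into $g^{-1}(N)$ because $P_\bw\subset N$, as promised in the Introduction. We obtain the required formula.

Now let $k=2$ and let $T$ be any variety. Form $B$ over $X\times T$ using the line bundle $\cO(\cD_1)$. Trivialising it near the subschemes shows that, locally over $X\times T$, the spaces $B,N,P$ are the products with $T$ of the ones above. So Proposition \ref{KL} again gives \eqref{key}, on all of $N$. Apply $g^!$ as before.
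\end{proof}

If $\bbe=0$ then $s_{\cD_l}=1$, so only types with all $b_l=0$ contribute. For $n_1\ge\dots\ge n_k$ there is exactly one such type. It has $a_l=d_l$ and $\wt X_\bw=\wt S$. This proves the first formula of Theorem \ref{points}.

\section{The virtual structure sheaf}\label{Ktheory}

Now fix $n_1\ge\dots\ge n_k$, set $L_l=\cO_S$ and $s_l=1$, and let only the $t_l$ vary. So $B$ is the total space of $\cV=\bigoplus_{l<k}K_S^{[n_l]}$, and
$$
N=B|_{\Sn},\qquad P=\big\{t_l\text{ kills }I_{l+1}/I_l\ \ \forall l\big\}\subset N,\qquad P^\circ:=P\cap B^\circ.
$$
Let $\wh B$ be the total space of $\cV$ over $\wh S$, and $\wh P\subset\wh B$ the kernel of the surjection $\cV\to\cK$. Let $\wh P^\circ$ be the part of $\wh P$ lying over $B^\circ$.

\begin{lem}\label{Pcirc}
The scheme $P^\circ$ is an irreducible local complete intersection of dimension $v=\rk\cV+n_1+n_k$ with rational singularities, and $\wh P^\circ\to P^\circ$ is a resolution. The bundle $\cK$ descends to $P^\circ$. Outside a closed subset of $P^\circ$ of codimension at least $2$, both $N$ and $P$ are smooth and $\cN_{P/N}\cong\cK$.
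\end{lem}

\begin{proof}
The description \eqref{local} applies, and only model (a) occurs. By Lemma \ref{four}, $P^\circ$ is a local complete intersection of pure dimension $v$ with rational singularities, and $Z_1$ is reduced on a dense open subset. This subset is open in a vector bundle over the locus of reduced subschemes in $\Sn$, which is irreducible. So $P^\circ$ is irreducible, and the proper map from the smooth variety $\wh P^\circ$ is birational.

Locally on $P^\circ$, extend $t_l$ to a family of sections on $S^\circ$ whose zero curves are smooth near the subschemes. This is possible by Lemma \ref{extend}. Then $I_{l+1}/I_l$ is a flat family of length $d_l$ sheaves on these curves, so its Fitting divisor defines a morphism to $S^{[d_l]}$. Where $Z_1$ is reduced this is $W_l$. Since $P^\circ$ is reduced, these local morphisms glue to an extension of $W_l$ over $P^\circ$. Hence $\cK$ descends.

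By Lemma \ref{four} again, $I_k/I_1$ is curvilinear outside codimension $2$ in $P^\circ$. We claim that $\Sn$ is smooth at such a point. The question is analytically local, so we may work on $\C^2$, with $y$ acting on $I_k/I_1$ by a regular matrix. Let $\mathfrak p$ be the algebra of matrices preserving the flag $I_\bullet/I_1$. The centraliser in $\mathfrak p$ of any regular $y\in\mathfrak p$ is $\C[y]$, which has constant dimension. So over the regular elements, the scheme of commuting pairs in $\mathfrak p$ is a vector bundle. It is therefore smooth, and Lemma \ref{sur} proves the claim.

Near such a point each $I_{l+1}/I_l$ is cyclic, so it is a line bundle on a flat family of subschemes $W_l$. The equations of $P$ in $N$ become $t_l|_{W_l}=0$. Thus $P$ is the kernel of the surjection $\cV\to\cK$, which is smooth with normal bundle $\cK$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{points}]
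Apply Proposition \ref{MF} on $B^\circ$. By Lemma \ref{Pcirc} we have $\epsilon=(-1)^d$, and $\cH\cong\det\cK$ outside codimension $2$. Since $P^\circ$ is normal, $\cH\cong\det\cK$ everywhere. Since it has rational singularities, we get
$$
\kappa(E,\sigma)=(-1)^d\big[\det\cK|_{P^\circ}\big]=(-1)^d\,\nu_*\big[\det\cK|_{\wh P^\circ}\big]\quad\text{in }K_0(N\cap B^\circ).
$$
On the other hand, $\wh P$ is the zero scheme of a regular section of $\cK$ on $\wh B$. So in $K_0(\wh B)$,
$$
(-1)^d\big[\det\cK|_{\wh P}\big]=(-1)^d\det\cK\otimes\lambda_{-1}(\cK^*)=\lambda_{-1}(\cK).
$$
By Proposition \ref{vir}, $\kappa(E,\sigma)$ is the pullback of $\cO^{\vir}_{\Sn}$. Therefore the pullback to $N$ of
$$
\cO^{\vir}_{\Sn}-\nu_*\lambda_{-1}(\cK)
$$
vanishes on $N\cap B^\circ$. Applying $0^!$ to the pullback recovers the original class, so this class is zero by Proposition \ref{trick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canonical}]
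Take $t_l$ to be the equation of $C_l$. Lemma \ref{monad} gives a cosection $\tau$ of $E$ on $X$ itself, with $Z(\sigma)=\Sn$ and $Z(\sigma)\cap Z(\tau)=P_C$. As in \eqref{local}, $P_C$ is locally a product of models (a). When $k=2$ these all have $n_J\in\{n,n'\}$. So Lemma \ref{four} gives the geometric statements. It also shows that $Z_1$ is reduced at the generic points of $P_C$. There $\Sn$ is smooth of dimension $2n_1$, and $P_C$ is smooth of codimension $d$ in it. Now apply Propositions \ref{KL} and \ref{vir}.
\end{proof}

\end{document}
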